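\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A criterion for local equilibrium]{A criterion for local equilibrium in heat transport models with arbitrary inhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kipnis--Marchioro--Presutti model with arbitrary interaction rates and with site dependent, bounded degrees of freedom. On every finite graph, we bound the variance of the hidden temperature at a site by $C\sum_n n^{-2}O_n^2$, where $O_n$ is the oscillation of the mean temperature within distance $n$ and $C$ depends only on the maximal number of degrees of freedom. The weights $n^{-2}$ are optimal. It follows that the nonequilibrium steady state is in local equilibrium if and only if its mean temperature is locally flat, and that a similar criterion holds in the hydrodynamic limit. In particular, local equilibrium holds in both regimes and in every dimension whenever the rates are bounded away from zero and infinity.
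\end{abstract}
\maketitle

\section{Introduction}

A conductor driven by heat baths is expected to resemble, near each point, an equilibrium system at some local temperature. Kipnis, Marchioro and Presutti \cite{KMP82} proved this for a homogeneous stochastic chain, and Li, N\'andori and Young \cite{LNY15} proved it for a related model in all dimensions. N\'andori \cite{N16} allowed the degrees of freedom and the rates of the model of \cite{KMP82} to depend on the location. He obtained local equilibrium in dimension $d\ge2$ for smoothly varying rates and for two homogeneous phases, away from their flat interface. For general bounded inhomogeneity he obtained it in the steady state in $d=1$. General inhomogeneity in $d\geq 2$ was left open. So was general inhomogeneity in the hydrodynamic limit, even for a chain with independent random degrees of freedom.

We settle these cases, and we characterize the media in which local equilibrium holds. An obvious necessary condition is that the \emph{mean} temperature be asymptotically constant on microscopic windows. We prove that this condition is also sufficient. In the steady state no assumption on the rates is needed. Since the mean temperature solves a linear equation, the problem is thereby reduced to one about a single random walk. The criterion comes from a variance inequality valid on every graph, which also gives optimal rates of convergence. The degrees of freedom are assumed bounded, as in \cite{N16}, and we show that this assumption cannot be dropped.

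Our starting point is the hidden temperature of De Masi, Ferrari and Gabrielli \cite{DFG24}, generalized in \cite{GRT25}. In \cite{DFG24} its covariances are shown to be $O(1/L)$ for the homogeneous chain of length $L$. The dissipation of its square is used in \cite{KQS25,CQS26} to study spectral gaps on arbitrary graphs. Related work on other particle systems includes \cite{DPS22}, on steady states of homogeneous systems in Lipschitz domains, and \cite{F20,FRS21}, on the empirical density of exclusion processes in random media.

\subsection{Informal description}

The energy at a site can be written as a Gamma variable times an independent hidden temperature $\Theta$. Local equilibrium then amounts to the concentration of $\Theta$. We regard $\Theta$ as a heat flow perturbed by martingale noise, as Sau \cite{S23} does for the averaging process. Each exchange creates noise, but it also dissipates $\Theta^2$, and the two effects are comparable on every edge between sites, whatever its rate. This gives a renewal inequality for the variance with a contraction factor that does not depend on the rates.

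The renewal kernel is localized because, for all rates, the heat kernel at distance $n$ is $O(1/n)$. This bound is a weighted version of a theorem of Gollin et al.\ \cite{G24} on repeated averaging, and our proof of it follows theirs.

\subsection{Random walks and electrical networks}

A \emph{network} is a finite graph whose vertices are divided into \emph{sites} $\Lambda$ and \emph{baths} $\cB$. Each edge has at least one end in $\Lambda$, and each site is joined to some bath by a path. Sites have weights $\alpha_u>0$ and edges have conductances $c_{uv}>0$. We fix an integer valued metric $\dist$ on $\Lambda\cup\cB$ in which neighbors are at distance $1$, for instance the graph distance of a connected network. Its closed balls are denoted by $B(x,n)$.

For $u\in\Lambda$ put
\[
\Delta f(u)=\frac1{\alpha_u}\sum_v c_{uv}(f(v)-f(u)),\qquad
|\nabla f|^2(u)=\frac1{\alpha_u}\sum_v c_{uv}(f(v)-f(u))^2 ,
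\]
so that $\Delta(f^2)=2f\Delta f+|\nabla f|^2$. We write $\langle f,g\rangle=\sum_{u\in\Lambda}\alpha_uf(u)g(u)$, and the norms $\|\cdot\|_1,\|\cdot\|_2$ use the same weights. If $f$ and $g$ vanish on $\cB$, then
\[
\cE(f,g):=\sum_{\{u,v\}}c_{uv}(f(u)-f(v))(g(u)-g(v))=-\langle\Delta f,g\rangle .
\]
We abbreviate $\cE(f)=\cE(f,f)$. Let $p_s(x,y)$, for $x,y\in\Lambda$, be the transition probabilities of the walk with generator $\Delta$ absorbed in $\cB$. The heat kernel $g_s(x,y)=p_s(x,y)/\alpha_y$ is symmetric. We set it to zero for $y\in\cB$.

\subsection{Organization}

Sections \ref{sec:model} and \ref{sec:dual} introduce the model and the hidden temperature, and Section \ref{sec:results} states the results. The variance inequality, Theorem \ref{thm:var}, is proved in Section \ref{sec:var}, apart from a heat kernel bound which is proved in Section \ref{sec:kernel}. Section \ref{sec:le} derives local equilibrium. The examples showing sharpness are in the Appendix.

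\section{The model}\label{sec:model}

Each site $u$ has $\omega_u$ degrees of freedom, each edge has a rate $r_{uv}>0$, and each bath $b$ has a temperature $T_b\ge0$. Except in Proposition \ref{prop:sharp}(b), we always assume
\[
1\le\omega_u\le K
\]
with a fixed $K$. We denote by $r_*>0$ a lower bound for the rates, and we set
\[
\alpha_u=\frac{\omega_u}2,\qquad
c_{uv}=r_{uv}\frac{\alpha_u\alpha_v}{\alpha_u+\alpha_v}\quad(u,v\in\Lambda),\qquad
c_{ub}=r_{ub}\alpha_u\quad(b\in\cB).
\]
All conductances are at least $r_*/4$. Let $\Gamma(\alpha,\theta)$ be the Gamma law with shape $\alpha$ and scale $\theta$, with $\Gamma(\alpha,0)=\delta_0$. Throughout, $\gamma_v\sim\Gamma(\alpha_v,1)$ are independent variables.

The energies $\xi(t)=(\xi_v(t))_{v\in\Lambda}$ evolve as in \cite{N16}. The edges carry independent Poisson clocks with rates $r_{uv}$. When an edge between sites $u,v$ rings, we draw $U\sim Beta(\alpha_u,\alpha_v)$ and replace $(\xi_u,\xi_v)$ by $(U,1-U)(\xi_u+\xi_v)$. When an edge between a site $u$ and a bath $b$ rings, $\xi_u$ is resampled from $\Gamma(\alpha_u,T_b)$.

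The \emph{mean temperature} $h_t(v)=\E\xi_v(t)/\alpha_v$ then solves
\begin{equation}\label{eq:heat}
\partial_th=\Delta h\ \text{ on }\Lambda,\qquad h(b)=T_b\ \text{ on }\cB .
\end{equation}
Its stationary solution is denoted by $h_\infty$.

In the \emph{lattice model}, $\cD\subset\R^d$, $d\ge1$, is a bounded domain satisfying an exterior cone condition at each boundary point. The sites are $\cD_L=L\cD\cap\Z^d$, the baths are the other lattice points adjacent to $\cD_L$, and $\dist$ is the $\ell^1$ distance. We take $T_b=T(b/L)$, where $T\ge0$ is continuous on $\R^d\setminus\cD$. Both $r$ and $\omega$ may depend on $L$. The medium is \emph{elliptic} if all rates lie in an interval $[r_*,r^*]\subset(0,\infty)$ that does not depend on $L$. For $x\in\cD$, let $x_L$ be a lattice point closest to $xL$.

\section{The dual process}\label{sec:dual}

The hidden temperature $\Theta(t)=(\Theta_v(t))_{v\in\Lambda}$ uses clocks with the same rates. When an edge between sites $u,v$ rings, both $\Theta_u$ and $\Theta_v$ become $U\Theta_u+(1-U)\Theta_v$, with $U\sim Beta(\alpha_u,\alpha_v)$. When an edge between $u$ and a bath $b$ rings, $\Theta_u$ becomes $T_b$. We put $\Theta_b=T_b$ on $\cB$.

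Both dynamics are affine. To a ring between sites $u,v$ associate the matrix $R$ obtained from the identity by replacing rows $u$ and $v$ by $U1_u+(1-U)1_v$. To a ring between $u$ and a bath associate the identity matrix with row $u$ replaced by zero. Up to the input from the baths, the updates are $\xi\mapsto\xi R$ and $\Theta\mapsto R\Theta$. If $R_1,\dots,R_m$ are the matrices of the rings in $[0,t]$, put $\cK_t=R_1\cdots R_m$; see \cite{BC25} for this point of view. Then
\begin{equation}\label{eq:flow}
\E\cK_t=p_t=\exp\Big(t\sum_e r_e(\E R_e-I)\Big),
\end{equation}
where the sum is over edges. The reversed product $R_m\cdots R_1$ has the same law as $\cK_t$.

The next proposition is due to \cite{DFG24,GRT25}, with slightly different conventions. We include the short proof.

\begin{proposition}\label{prop:mix}
If $\xi(0)=(\gamma_v\theta_v)_v$ and $\Theta(0)=\theta$, then $\xi(t)$ has the law of $(\gamma_v\Theta_v(t))_v$, with $\gamma$ independent of $\Theta(t)$. Both processes converge in law to unique stationary states $\xi(\infty)$ and $\Theta(\infty)$, which are related in the same way.
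\end{proposition}

\begin{proof}
It suffices to check the first claim for one ring. For a bath edge it is clear. For an edge between sites, the pooled energy is
\[
(\gamma_u+\gamma_v)\big(U'\theta_u+(1-U')\theta_v\big),\qquad U'=\frac{\gamma_u}{\gamma_u+\gamma_v}.
\]
Here $U'\sim Beta(\alpha_u,\alpha_v)$ is independent of $\gamma_u+\gamma_v$. Hence $(U,1-U)(\gamma_u+\gamma_v)$ has the law of $(\gamma_u,\gamma_v)$ and is independent of $U'$, as required.

The Feller process $\Theta$ preserves a compact cube, so it has a stationary law. Since $p_t\to0$, \eqref{eq:flow} shows that two copies of either process, driven by the same randomness, approach each other. The second claim follows.
\end{proof}

When $\Theta(0)$ is deterministic, $\E\Theta(t)=h_t$, and we write $V_t(v)=\Var\Theta_v(t)$.

\begin{lemma}\label{lem:moments}
Put
\[
D_t(u)=\sum_{v\in\Lambda}\frac{c_{uv}}{\alpha_u+\alpha_v+1}\,\E(\Theta_u(t)-\Theta_v(t))^2 .
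\]
Then $q_t=\E\Theta(t)^2$ and $V_t$ satisfy
\begin{equation}\label{eq:V}
\partial_tq=\Delta q-D,\qquad \partial_tV=\Delta V+|\nabla h|^2-D .
\end{equation}
Moreover, with $p_s=p_s(x,\cdot)$ and with $\Theta$ evaluated at time $t-s$,
\begin{equation}\label{eq:noise}
\begin{split}
V_t(x)=\int_0^t\Big[&\sum_{\{u,v\}\subset\Lambda}r_{uv}\,\E(\Theta_u-\Theta_v)^2\;\E\big((1-U)p_s(u)-Up_s(v)\big)^2\\
&+\sum_{u\in\Lambda,\,b\in\cB}r_{ub}\,\E(T_b-\Theta_u)^2\,p_s(u)^2\Big]ds .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first equation follows from
\[
(Ua+(1-U)b)^2=Ua^2+(1-U)b^2-U(1-U)(a-b)^2
\]
and $r_{uv}\E U(1-U)=c_{uv}/(\alpha_u+\alpha_v+1)$. Subtracting $\partial_th^2=\Delta h^2-|\nabla h|^2$ gives the second.

The conditional expectation of $\Theta_x(t)$ given the past up to time $t-s$ is $\sum_up_s(u)\Theta_u(t-s)$ plus a deterministic continuous term. This is a bounded martingale of finite variation in the variable $t-s$. Its variance is therefore the expected sum of its squared jumps, which is \eqref{eq:noise}.
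\end{proof}

\section{Local equilibrium}\label{sec:results}

For $x\in\Lambda$, $t\ge0$ and $n\ge0$, define
\[
Z_n(t,x)=\big[(t-n^2/r_*)_+,\,t\big]\times B(x,n)
\]
and
\[
O_n(t,x)=\max\big\{|h_s(y)-h_s(z)|:\ (s,y),(s,z)\in Z_n(t,x)\big\}.
\]
Only values at equal times are compared. For $t=\infty$, $O_n(\infty,x)$ is the oscillation of $h_\infty$ on $B(x,n)$.

\begin{theorem}\label{thm:var}
Let $\Theta(0)$ be deterministic, $t\in[0,\infty]$ and $x\in\Lambda$.
\begin{enumerate}
\item[(a)] On every network and for all rates,
\[
V_t(x)\le C\sum_{n\ge1}\frac{O_n(t,x)^2}{n^2},
\]
where $C$ depends only on $K$.
\item[(b)] In the elliptic lattice model,
\[
V_t(x)\le C\sum_{n\ge1}\frac{O_n(t,x)^2}{n^{d+1}},
\]
where $C$ depends only on $K$, $d$ and $r^*/r_*$.
\end{enumerate}
\end{theorem}

We now turn to the lattice model. Let $x\in\cD$, and let $t_L\in[0,\infty]$ be a sequence of times. The first definition is the notion used in \cite{N16}.

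\begin{definition}\label{def:le}
The system is in local equilibrium at $(t_L,x)$, with temperature $u^{(L)}\geq0$, if for every finite $S\subset\Z^d$ the L\'evy--Prokhorov distance between the law of $(\xi_{x_L+z}(t_L))_{z\in S}$ and $\prod_{z\in S}\Gamma(\alpha_{x_L+z},u^{(L)})$ tends to zero. If no temperature is specified, we mean that this holds for some sequence $u^{(L)}$.
\end{definition}

\begin{definition}
The mean temperature is flat at $(t_L,x)$ if, for every $z\in\Z^d$,
\[
h_{t_L}(x_L+z)-h_{t_L}(x_L)\to0\qquad\text{as }L\to\infty .
\]
\end{definition}

\subsection{Hydrodynamic limit}

\begin{definition}
The initial energies are uniformly integrable if
\[
\lim_{M\to\infty}\limsup_{L\to\infty}L^{-d}\sum_{v}\E(\xi_v(0)-M)_+=0 .
\]
They have profile $f$, where $f\ge0$ is a continuous extension of $T$ to $\R^d$, if for every $\phi\in C_c(\cD)$
\[
L^{-d}\sum_v\phi(v/L)\big(\xi_v(0)-\alpha_vf(v/L)\big)\to0\quad\text{in probability.}
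\]
\end{definition}

By Chebyshev's inequality, the assumptions of \cite{N16} on first and second moments already imply both properties.

\begin{theorem}\label{thm:crit}
Let $d\ge1$, $x\in\cD$ and $t>0$.
\begin{enumerate}
\item[(a)] Let the rates be arbitrary, and let $\xi(0)\sim\prod_v\Gamma(\alpha_v,\theta_v)$ with $\theta$ bounded uniformly in $L$. Then the system is in local equilibrium at $(t_L,x)$ for all sequences $t_L\le tL^2$ if and only if the mean temperature is flat at $(t_L,x)$ for all such sequences.
\item[(b)] Let the rates be bounded below uniformly in $L$, and let $\xi(0)$ be deterministic and uniformly integrable. Then the system is in local equilibrium at $(tL^2,x)$ if and only if the mean temperature is flat at $(tL^2,x)$.
\end{enumerate}
In both cases the temperature can be taken to be the mean temperature at $x_L$.
\end{theorem}

\begin{theorem}\label{thm:hyd}
Let $d\ge1$, let the medium be elliptic, and let the initial energies be uniformly integrable with profile $f$.
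\begin{enumerate}
\item[(a)] For all $t>0$ and $x\in\cD$, the system is in local equilibrium at $(tL^2,x)$ with temperature $h^f_{tL^2}(x_L)$. Here $h^f$ solves \eqref{eq:heat} with $h^f_0(v)=f(v/L)$.
\item[(b)] Suppose in addition that $(r,\omega)$ is the restriction of a stationary ergodic field on $\Z^d$. There is a deterministic positive definite matrix $A$, depending only on the law of the field, such that almost surely $h^f_{tL^2}(x_L)\to u(t,x)$ for all $t>0$ and $x\in\cD$, where
\[
u_t=\nabla\cdot(A\nabla u),\qquad u(0,\cdot)=f,\qquad u(t,\cdot)|_{\partial\cD}=T .
\]
\end{enumerate}
\end{theorem}

Part (a) covers the media of Theorems 1 and 2 of \cite{N16}, now including $d=1$ and points on the interface. Part (b) covers the random chain mentioned in the Introduction and its analogues in all dimensions.

\subsection{Nonequilibrium steady state}

Put $\delta_L=L^{-1}$ if $d=1$, $\delta_L=L^{-2}\log L$ if $d=2$, and $\delta_L=L^{-2}$ if $d\ge3$.

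\begin{theorem}\label{thm:ness}
Let $d\ge1$ and $x\in\cD$.
\begin{enumerate}
\item[(a)] For arbitrary rates, the steady state is in local equilibrium at $x$ if and only if $h_\infty$ is flat at $x$. The temperature is then $h_\infty(x_L)$.
\item[(b)] In an elliptic medium, local equilibrium holds at every $x$. More precisely, in the representation of Proposition \ref{prop:mix}, for fixed $z$ and $y=x_L+z$,
\[
\E\big(\xi_y(\infty)-\gamma_yh_\infty(x_L)\big)^2=O(L^{-2\beta}),
\]
where $\beta=\beta(K,d,r^*/r_*)>0$. If $O_n(\infty,x_L)\le Cn/L$ for all $n$, then the left hand side is $O(\delta_L)$.
\item[(c)] In the medium of Theorem \ref{thm:hyd}(b), almost surely $h_\infty(x_L)\to u(x)$, where $\nabla\cdot(A\nabla u)=0$ and $u|_{\partial\cD}=T$.
\end{enumerate}
\end{theorem}

For $\cD=(0,1)$, the increment of $h_\infty$ along an edge is $T(1)-T(0)$ times the share of that edge in the total resistance $\sum_e1/c_e$. Thus, if $T(0)\ne T(1)$, local equilibrium holds at $x$ exactly when every edge at bounded distance from $xL$ has a vanishing share. This extends Theorem 3 of \cite{N16} to arbitrary rates. In the elliptic case considered there, part (b) gives the error $O(1/L)$.

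The criterion also applies to degenerate media in higher dimensions. Call a medium $(r,\omega)$ on all of $\Z^d$ \emph{Liouville} if every bounded solution of $\Delta H=0$ on $\Z^d$ is constant.

\begin{corollary}\label{cor:liou}
If the medium is Liouville and $0\in\cD$, then the steady state is in local equilibrium at $0$. If the medium is random, stationary and almost surely Liouville, then at every $x\in\cD$ the distances in Definition \ref{def:le} tend to zero in probability.
\end{corollary}

The Liouville property holds in the following cases.
\begin{itemize}
\item $d\le2$ and the rates are bounded above, since the walk is then recurrent.
\item The medium is stationary and the rates have finite mean. This is Theorem 3 of \cite{BDKY15}, together with the discussion following it.
\item $d\ge2$, $\omega$ is constant, and the rates are i.i.d.\ with \emph{any} law on $(0,\infty)$. This follows from the elliptic Harnack inequality of \cite{ABDH13}.
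\end{itemize}
The Liouville property is also necessary if each boundary edge may have its own bath, with arbitrary bounded temperatures. Indeed, let $H\ge0$ be bounded, harmonic and nonconstant, and give the edge $(u,b)$ the temperature $(\alpha_uH(u)+\alpha_bH(b))/(\alpha_u+\alpha_b)$. Then $h_\infty=H$ on $\cD_L$, and this is not flat at $0$.

\subsection{Sharpness and possible extensions}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] If Theorem \ref{thm:var}(a) holds for $K=2$ with weights $w_n\ge0$ in place of $n^{-2}$, then $\sum_{n\ge m}w_n\ge c/m$ for some $c>0$ and all $m$.
\item[(b)] Theorem \ref{thm:ness}(a) is false without the bound on $\omega$, even if $d=1$ and only one site violates the bound.
\item[(c)] In every dimension there is an elliptic example with $O_n(\infty,x_L)\le Cn/L$ and $V_\infty(x_L)\ge c\,\delta_L$.
\end{enumerate}
\end{proposition}

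Since $\E\xi_v^2=\alpha_v(\alpha_v+1)(h(v)^2+V(v))$, the lower bound in (c) is visible in the law of the energy itself.

We have not determined how fast $K$ may grow with $L$. The method may also apply to the other exchange models of \cite{GRT25,KQS25}, but we have not carried this out.

\section{Proof of Theorem \ref{thm:var}}\label{sec:var}

The two parts differ only in the following input.

\begin{proposition}\label{prop:kernel}
Let $n\ge1$. If $\dist(x,y)\ge n$ or $s\ge n^2/r_*$, then
\[
g_s(x,y)\le\eta_n:=C_0n^{-\nu}.
\]
On every network this holds with $\nu=1$ and $C_0=6$. In the elliptic lattice model it holds with $\nu=d$ and some $C_0=C_0(K,d,r^*/r_*)\ge2$.
\end{proposition}

In this section $C$ depends only on $K$, $\nu$ and $C_0$. We must prove
\[
V_t(x)\le C\Psi(t,x),\qquad\text{where}\quad \Psi(t,x)=\sum_{n\ge1}n^{-\nu-1}O_n(t,x)^2 .
\]
We may assume $t<\infty$. Indeed, starting from $\Theta(0)=h_\infty$ gives $h_t=h_\infty$ for all $t$, and $V_t\to V_\infty$ by Proposition \ref{prop:mix}.

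Write $g_s=g_s(x,\cdot)$. Then $\partial_sg=\Delta g$, $g_0=1_x/\alpha_x$ and $0\le g\le2$. Put $k(u)=\sum_{b\in\cB}r_{ub}$ and define
\begin{align*}
S(t,x)&=\alpha_x\int_0^t\langle g_s^2,|\nabla h_{t-s}|^2\rangle\,ds,\\
QF(t,x)&=\alpha_x\int_0^t\langle|\nabla g_s|^2+kg_s^2,F_{t-s}\rangle\,ds .
\end{align*}
We regard $Q$ as a positive kernel on $[0,\infty)\times\Lambda$.

\begin{lemma}\label{lem:renewal}
There is $\rho=\rho(K)<1$ such that $V\le\rho\,(2S+QV)$.
\end{lemma}

\begin{proof}
We bound \eqref{eq:noise} using
\begin{gather*}
((1-U)p_s(u)-Up_s(v))^2\le p_s(u)^2+p_s(v)^2,\qquad p_s(u)^2\le K\alpha_x\alpha_ug_s(u)^2,\\
r_{uv}\le 4(K+1)\frac{c_{uv}}{\alpha_u+\alpha_v+1},\qquad \sum_br_{ub}\E(T_b-\Theta_u)^2\le|\nabla h|^2(u)+k(u)V(u).
\end{gather*}
With $\lambda=4K(K+1)$, this gives
\begin{equation}\label{eq:r1}
V_t(x)\le\lambda\,\alpha_x\int_0^t\big\langle g_s^2,\;D_{t-s}+|\nabla h_{t-s}|^2+kV_{t-s}\big\rangle\,ds .
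\end{equation}

Next we compute the term containing $D$. We have $\partial_sg^2=\Delta g^2-|\nabla g|^2$, and both $g^2$ and $V$ vanish on $\cB$. So by \eqref{eq:V} and the symmetry of $\Delta$,
\[
\frac d{ds}\langle g_s^2,V_{t-s}\rangle=-\langle|\nabla g_s|^2,V_{t-s}\rangle-\langle g_s^2,|\nabla h_{t-s}|^2-D_{t-s}\rangle .
\]
Integrate over $[0,t]$, using $V_0=0$ and $\langle g_0^2,V_t\rangle=V_t(x)/\alpha_x$. The result is
\[
\alpha_x\int_0^t\langle g_s^2,D_{t-s}\rangle\,ds=S(t,x)+\alpha_x\int_0^t\langle|\nabla g_s|^2,V_{t-s}\rangle\,ds-V_t(x).
\]
Substitution into \eqref{eq:r1} yields $V\le\lambda(2S+QV-V)$. Take $\rho=\lambda/(1+\lambda)$.
\end{proof}

\begin{lemma}\label{lem:Q}
The measure $Q((t,x),\cdot)$ has total mass at most $1$. It gives mass at most $K\eta_n$ to the complement of $Z_n(t,x)$.
\end{lemma}

\begin{proof}
In $\langle|\nabla g_s|^2+kg_s^2,1\rangle$ every edge, including each bath edge, is counted twice. This quantity therefore equals $2\cE(g_s)=-\frac d{ds}\|g_s\|_2^2$, and the total mass is at most $\alpha_x\|g_0\|_2^2=1$.

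Call an edge \emph{low} at time $s$ if $g_s\le\eta_n$ at both of its ends. If $(t-s,u)\notin Z_n(t,x)$, then all edges at $u$ are low, by Proposition \ref{prop:kernel}. Let $\Phi(a)=\int_0^a\min(a',\eta_n)\,da'$. Since $\Phi'$ is nondecreasing,
\[
-\frac d{ds}\langle\Phi(g_s),1\rangle=\cE(g_s,\Phi'(g_s))\ge\sum_{\{u,v\}\text{ low}}c_{uv}(g_s(u)-g_s(v))^2 .
\]
Also $\langle\Phi(g_0),1\rangle\le\eta_n$. Hence the mass outside $Z_n(t,x)$ is at most $2\alpha_x\eta_n\le K\eta_n$.
\end{proof}

\begin{lemma}\label{lem:S}
$S\le C\Psi$.
\end{lemma}

\begin{proof}
Fix $n\ge1$. Let $\Omega=\{y\in\Lambda:\dist(x,y)<n\}$ and $t_n=\min(t,n^2/r_*)$. For $s\le t_n$, let $w_s^n$ be the heat kernel from $x$ of the walk killed on leaving $\Omega$. For $s>t_n$, put $w^n_s=0$.

Proposition \ref{prop:kernel} and the maximum principle in $\Omega$ give $g_s\le w_s^n+\eta_n$ for all $s\le t$. Since $g_s\le\eta_1$,
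\begin{equation}\label{eq:layer}
\begin{split}
g_s^2=2\int_0^{\eta_1}(g_s-\eta)_+\,d\eta
&\le2\sum_{n\ge2}(\eta_{n-1}-\eta_n)(g_s-\eta_n)_+\\
&\le C\sum_{n\ge2}n^{-\nu-1}w_s^n .
\end{split}
\end{equation}
It thus suffices to prove, with $w=w^n$, that
\begin{equation}\label{eq:cacc}
\int_0^{t_n}\langle w_s,|\nabla h_{t-s}|^2\rangle\,ds\le O_n(t,x)^2 .
\end{equation}

Let $a_s=\langle w_s,h_{t-s}\rangle/\langle w_s,1\rangle$ and $F_s=(h_{t-s}-a_s)^2$. The number $a_s$ is an average of $h_{t-s}$ over $\Omega$. Hence $F_s\le O_n(t,x)^2$ on $B(x,n)$ for $s\le t_n$, and $\langle w_0,F_0\rangle=0$. On $\Lambda$,
\[
\partial_sF_s=-\Delta F_s+|\nabla h_{t-s}|^2-2\dot a_s(h_{t-s}-a_s),
\]
and the last term is orthogonal to $w_s$. As $\partial_sw=\Delta w$ in $\Omega$ and $w=0$ outside $\Omega$, summation by parts gives
\[
\frac d{ds}\langle w_s,F_s\rangle=\langle w_s,|\nabla h_{t-s}|^2\rangle-\sum_{u\in\Omega,\,v\notin\Omega}c_{uv}w_s(u)F_s(v).
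\]
So the left hand side of \eqref{eq:cacc} is at most $O_n(t,x)^2$ times
\[
\langle w_{t_n},1\rangle+\int_0^{t_n}\sum_{u\in\Omega,\,v\notin\Omega}c_{uv}w_s(u)\,ds .
\]
This is the probability that the walk survives until $t_n$ plus the probability that it does not, and so it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The function $V$ is bounded and $Q$ is substochastic. Iterating Lemma \ref{lem:renewal} and applying Lemma \ref{lem:S}, we get $V\le C\sum_{j\ge0}\rho^jQ^j\Psi$. It remains to show
\begin{equation}\label{eq:Qj}
Q^j\Psi\le C(j+1)^{\nu+1}\Psi .
\end{equation}

Let $z_0=(t,x),z_1,\dots,z_j$ be a chain with kernel $Q$. Let $N_i$ be the least $n\ge1$ with $z_i\in Z_n(z_{i-1})$. If $z'\in Z_m(z)$, then $Z_n(z')\subset Z_{m+n}(z)$. Therefore
\[
O_n(z_j)\le O_\Sigma(z_0),\qquad\text{where }\Sigma=N_1+\dots+N_j+n .
\]
Let $\mathbb M$ be the product of the subprobability law of the chain and the measure giving $n\geq1$ the weight $n^{-\nu-1}$. By Lemma \ref{lem:Q}, for every real $y>0$, each of the $j+1$ summands of $\Sigma$ is at least $y$ on a set of $\mathbb M$-measure at most $Cy^{-\nu}$. Hence
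\[
\mathbb M(\Sigma\ge m)\le C(j+1)^{\nu+1}m^{-\nu}\le C(j+1)^{\nu+1}\sum_{n\ge m}n^{-\nu-1}.
\]
The sequence $O_m=O_m(z_0)$ is nondecreasing and $O_0=0$. So
\[
Q^j\Psi(z_0)\le\int O_\Sigma^2\,d\mathbb M=\sum_{m\ge1}(O_m^2-O_{m-1}^2)\,\mathbb M(\Sigma\ge m).
\]
Inserting the previous bound and exchanging the two sums proves \eqref{eq:Qj}.
\end{proof}

\section{Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}

\subsection{Arbitrary networks}

For equal weights, the next lemma follows from Theorem 1.1 of \cite{G24}. We adapt the product invariant used there.

\begin{lemma}\label{lem:tea}
For all $s\ge0$, we have $g_s(x,y)\le2/(\dist(x,y)+1)$.
\end{lemma}

\begin{proof}
Put $\ell_v=\dist(x,v)/2$ and $\phi_v=\ell_v/(\ell_v+\alpha_v)$. Let $\mathcal P$ be the closed convex set of measures $\mu\geq0$ on $\Lambda$ such that
\[
\mu(J)\le1-\prod_{v\in J}\phi_v\qquad\text{for all }J\subset\Lambda .
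\]
It contains the unit mass at $x$. We claim that $\mu\in\mathcal P$ implies $\mu'=\mu\,\E R_e\in\mathcal P$ for each edge $e$.

For a bath edge, $\mu'\le\mu$. For an edge between sites $u$ and $v$, we have $\mu'(J)=\mu(J)$ unless $J$ contains exactly one of them, say $u$. In that case, with $a=\alpha_u/(\alpha_u+\alpha_v)$,
\begin{align*}
\mu'(J)&=a\,\mu(J\cup\{v\})+(1-a)\,\mu(J\setminus\{u\})\\
&\le1-(a\phi_u\phi_v+1-a)\prod_{y\in J\setminus\{u\}}\phi_y .
\end{align*}
So we need $a\phi_u\phi_v+1-a\ge\phi_u$, that is,
\[
\frac{\ell_u}{\ell_u+\alpha_u}\le\frac{1-a}{1-a\phi_v}=\frac{\ell_v+\alpha_v}{\ell_v+\alpha_v+\alpha_u}.
\]
This holds because $\ell_u\le\ell_v+\frac12\le\ell_v+\alpha_v$, and the claim is proved.

By \eqref{eq:flow}, $p_s$ is a mixture of products of the matrices $\E R_e$. Hence $p_s(x,\cdot)\in\mathcal P$. Taking $J=\{y\}$ gives $g_s(x,y)\le1/(\ell_y+\alpha_y)$.
\end{proof}

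For large times we use the one dimensional Nash inequality, which holds on every network: if $f\ge0$ vanishes on $\cB$, then
\begin{equation}\label{eq:nash}
\|f\|_2^6\le64\,r_*^{-1}\|f\|_1^4\,\cE(f).
\end{equation}
To see this, let $m=\max f>0$. Follow a self-avoiding path from a maximum point towards a bath until $f\le m/2$ for the first time. This takes at most $4\|f\|_1/m$ steps, along edges of conductance at least $r_*/4$. By the Cauchy--Schwarz inequality, $\cE(f)\ge r_*m^3/(64\|f\|_1)$. Now use $\|f\|_2^2\le m\|f\|_1$.

By \eqref{eq:nash}, the function $\varphi(s)=\|g_s(x,\cdot)\|_2^2$ satisfies $\varphi'\le-r_*\varphi^3/32$. Hence $\varphi(s)\le4/\sqrt{r_*s}$, and
\[
g_s(x,y)\le\|g_{s/2}(x,\cdot)\|_2\,\|g_{s/2}(y,\cdot)\|_2\le6/\sqrt{r_*s}.
\]
Together with Lemma \ref{lem:tea}, this proves the case $\nu=1$.

\subsection{Elliptic media}

By rescaling time we may assume $r_*=1$. We use two consequences of the results of Delmotte \cite{D99}. They hold on $\Z^d$ for conductances and weights bounded away from zero and infinity, with constants depending only on these bounds and on $d$. (The weights $\alpha$ fit his setting after adding loops.)
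\begin{enumerate}
\item[(D1)] The heat kernel is at most $C(1+\dist(x,y)+\sqrt s)^{-d}$.
\item[(D2)] There is $\beta\in(0,\frac12)$ with the following property. Let $|f|\le1$ on $[\tau-\ell^2,\tau]\times B(y,\ell+1)$, and let $\partial_sf=\Delta f$ on $[\tau-\ell^2,\tau]\times B(y,\ell)$. Then for $1\le n\le \ell$ and $s\in[\tau-n^2,\tau]$, the oscillation of $f_s$ on $B(y,n)$ is at most $C(n/\ell)^\beta$.
\end{enumerate}
Extend the conductances and weights of our network to $\Z^d$ by the value $1$. Then $g$ is dominated by the heat kernel of the extension, and (D1) gives the case $\nu=d$. \qed

\section{Proof of Theorems \ref{thm:crit}, \ref{thm:hyd} and \ref{thm:ness}}\label{sec:le}

In this section constants may also depend on $\cD$, $T$, $f$, $x$, $t$ and on the assumed bounds for the rates. They never depend on $L$. We write $y=x_L+z$ for a site with $z\in\Z^d$ fixed.

\subsection{The criterion}

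\emph{Necessity.} Suppose that local equilibrium holds with temperature $u^{(L)}$, and that the variables $\xi_y(t_L)$ are uniformly integrable as $L\to\infty$. Then $u^{(L)}$ is bounded, by tightness. Along any subsequence on which $u^{(L)}$ and $\alpha_y$ converge, $\xi_y(t_L)$ converges in law, and hence so do the means. Thus $h_{t_L}(y)-u^{(L)}\to0$ for every $z$, which implies flatness.

In Theorems \ref{thm:crit}(a) and \ref{thm:ness}(a), uniform integrability follows from Proposition \ref{prop:mix}, since $\Theta$ is bounded. For Theorem \ref{thm:crit}(b) it is checked below.

\emph{Sufficiency in Theorems \ref{thm:crit}(a) and \ref{thm:ness}(a).} In the representation of Proposition \ref{prop:mix},
\begin{equation}\label{eq:couple}
\E\big(\xi_y(t_L)-\gamma_yh_{t_L}(x_L)\big)^2\le C\big[V_{t_L}(y)+(h_{t_L}(y)-h_{t_L}(x_L))^2\big].
\end{equation}
The numbers $O_n(t_L,y)$ are uniformly bounded, and by hypothesis they tend to zero for each $n$. Theorem \ref{thm:var}(a) and dominated convergence show that \eqref{eq:couple} tends to zero.

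\begin{proof}[Proof of Corollary \ref{cor:liou}]
Let $\varepsilon_{n,\ell}(v)$ be the supremum of the oscillations on $B(v,n)$ of functions $0\le H\le1$ that are harmonic in $B(v,\ell)$. By compactness, the Liouville property implies $\varepsilon_{n,\ell}(v)\to0$ as $\ell\to\infty$. For fixed $\ell$ and large $L$, we have $O_n(\infty,x_L)\le C\varepsilon_{n,\ell}(x_L)$. If $x=0$, then $x_L=0$. If the medium is stationary, then the law of $\varepsilon_{n,\ell}(x_L)$ does not depend on $L$. So $O_n(\infty,x_L)\to0$, in the second case in probability, and we conclude as above.
\end{proof}

\subsection{General initial energies}

The next lemma shows that the microscopic law of the initial energies is forgotten.

\begin{lemma}\label{lem:forget}
On every network, $\E\sum_v\cK_s(v,y)^2\le C(K)/\sqrt{r_*s}$.
\end{lemma}

\begin{proof}
Set all bath temperatures to zero and start $\Theta$ from $1_y$. Then $\Theta(s)$ has the law of $\cK_s(\cdot,y)$. The total energy does not increase, so Proposition \ref{prop:mix} and Jensen's inequality give $\E\|\Theta(s)\|_1^2\le\E\gamma_y^2\le C$.

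Let $\varphi(s)=\E\|\Theta(s)\|_2^2$. Summing the first equation in \eqref{eq:V} against $\alpha$, and using $\alpha_u+\alpha_v\ge1$, we get $\varphi'\le-\frac12\E\,\cE(\Theta)$. By \eqref{eq:nash} and H\"older's inequality,
\[
\varphi^3\le64\,r_*^{-1}\big(\E\|\Theta\|_1^2\big)^2\,\E\,\cE(\Theta).
\]
Thus $\varphi'\le-c\,r_*\varphi^3$, and the lemma follows.
\end{proof}

Assume now that the rates are bounded below. For functions extended by zero, $\cE$ dominates a constant multiple of the Dirichlet form of the simple random walk on $\Z^d$. The Nash inequality on $\Z^d$ therefore gives
\begin{equation}\label{eq:ultra}
g_s(u,v)\le Cs^{-d/2}.
\end{equation}

Let $\tau=tL^2$, let $\zeta$ be a deterministic initial configuration, and let $M\ge1$ bound the bath temperatures. Put
\[
\zeta^M=\min(\zeta,M),\qquad\varepsilon=L^{-d}\sum_v(\zeta_v-M)_+ .
\]
Let $h^M$, $V^M$ and $O^M_n$ refer to the hidden temperature started from $(\zeta^M_v/\alpha_v)_v$. It takes values in $[0,2M]$. Run three energy processes with the same randomness, started from $\zeta$, from $\zeta^M$ and from $(\gamma_v\zeta_v^M/\alpha_v)_v$.

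By \eqref{eq:flow} and \eqref{eq:ultra}, the first two differ at time $\tau$ and at any site by at most $C\varepsilon$ in $L^1$. In particular
\begin{equation}\label{eq:trunc}
|h_\tau-h^M_\tau|\le C\varepsilon .
\end{equation}
The initial difference of the last two has independent centered coordinates with variances at most $2M^2$. By Lemma \ref{lem:forget}, they differ at time $\tau$ and at any site by at most $CML^{-1/2}$ in $L^2$. Proposition \ref{prop:mix} applies to the third process. Altogether, $\xi(\tau)$ can be coupled with a family $\gamma$ so that, for all sites $v$,
\begin{equation}\label{eq:main}
\E|\xi_v(\tau)-\gamma_vh_\tau(v)|\le C\big(\varepsilon+ML^{-1/2}+V^M_\tau(v)^{1/2}\big).
\end{equation}
The constant depends neither on $\zeta$ nor on $M$.

\begin{proof}[Proof of Theorem \ref{thm:crit}(b)]
Let $\varepsilon(M)=\limsup_L\varepsilon$. By assumption, $\varepsilon(M)\to0$ as $M\to\infty$. The variable $\xi_y(\tau)$ is within $C\varepsilon$ in $L^1$ of a variable with second moment at most $CM^2$. This gives the uniform integrability needed for necessity.

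For sufficiency, we first show that $h^M$ varies slowly in time. For $s\in[\tau/2,\tau]$, the spectral theorem and \eqref{eq:ultra} give
\begin{align*}
|\partial_sh^M_s(v)|&\le\|g_{s/2}(v,\cdot)\|_2\,\|\Delta e^{s\Delta/2}(h_0^M-h_\infty)\|_2\\
&\le Cs^{-d/4-1}ML^{d/2}\le CML^{-2}.
\end{align*}
Hence flatness of $h_\tau$ and \eqref{eq:trunc} imply $\limsup_LO^M_n(\tau,y)\le C\varepsilon(M)$ for each $n$. Since $O_n^M\le2M$, Theorem \ref{thm:var}(a) gives $\limsup_LV_\tau^M(y)\le C\varepsilon(M)^2$. Insert this into \eqref{eq:main}, use flatness once more, and let $M\to\infty$.
\end{proof}

\subsection{Elliptic media}

\begin{proof}[Proof of Theorem \ref{thm:ness}(b)]
Apply (D2) with $\ell$ a small multiple of $L$. It gives $O_n(\infty,y)\le C(n/L)^\beta$ for $n\le\ell$, and this bound is trivial for larger $n$. As $\beta<\frac12$, Theorem \ref{thm:var}(a) yields $V_\infty(y)=O(L^{-2\beta})$. If $O_n(\infty,x_L)\le Cn/L$, then Theorem \ref{thm:var}(b) yields
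\[
V_\infty(y)\le C\sum_{n\geq1}n^{-d-1}\min(n/L,1)^2\le C\delta_L .
\]
Both claims now follow from \eqref{eq:couple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyd}(a)]
Condition on $\xi(0)=\zeta$, and write $h^\zeta$ for the conditional mean temperature. As in the previous proof, (D2) gives $O_n^M(\tau,y)\le CM(n/L)^\beta$, and so $V^M_\tau(y)\le CM^2L^{-2\beta}$. By \eqref{eq:trunc} and \eqref{eq:main}, conditionally on $\zeta$,
\[
\E|\xi_y(\tau)-\gamma_yh^\zeta_\tau(x_L)|\le C(\varepsilon+ML^{-\beta}).
\]
After averaging over $\zeta$, the right hand side vanishes as $L\to\infty$ and then $M\to\infty$. It remains to show that
\[
h^\zeta_\tau(x_L)-h_\tau^f(x_L)=\sum_vg_\tau(x_L,v)\big(\zeta_v-\alpha_vf(v/L)\big)
\]
tends to zero in probability.

By \eqref{eq:ultra} and (D2), the functions $v/L\mapsto L^dg_\tau(x_L,v)$ are uniformly bounded, and uniformly H\"older continuous on compact subsets of $\cD$. The cone condition implies that $\partial\cD$ has Lebesgue measure zero. So by uniform integrability, a thin boundary layer contributes arbitrarily little in mean. After multiplication by a cutoff in $C_c(\cD)$, our functions can be uniformly approximated by members of a finite subset of $C_c(\cD)$. The approximation error is negligible because $L^{-d}\sum_v\E\zeta_v$ is bounded. For each member of the finite set, the sum tends to zero by the definition of the profile.
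\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hyd}(b) and \ref{thm:ness}(c)]
Consider the free walk on $\Z^d$, which jumps from $u$ to $v$ at rate $r_{uv}\alpha_v/(\alpha_u+\alpha_v)$. It satisfies the quenched invariance principle: for almost every medium, the diffusively rescaled walk from the origin converges to a Brownian motion $W$ with a deterministic nondegenerate covariance $2A$. See \cite{B11} and, for $d\ge2$, \cite{ADS15}. The weights $\alpha$ only produce a time change, which is asymptotically linear by the ergodic theorem.

Given $\epsilon>0$ and $L_0$, call $v$ \emph{good} if, for all $L\ge L_0$, the law of the rescaled and recentered walk from $v$ is within L\'evy--Prokhorov distance $\epsilon$ of that of $W$. For large $L_0$, the origin is good with positive probability. By the ergodic theorem, almost surely, for every $x$ and all large $L$ there is a good site within distance $\epsilon L$ of $xL$. Letting $\epsilon\to0$ slowly, we find sites $v_L$ with $v_L/L\to x$ such that the rescaled walk from $v_L$ converges to $x+W$.

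The walk $Y$ on the network is the free walk stopped at the baths, with additional jumps from sites to adjacent baths. Its absorption time therefore lies between the first time the free walk is adjacent to a bath and the first time it leaves $\cD_L$. By the cone condition, $x+W$ leaves $\overline{\cD}$ immediately after its exit time $\sigma$ from $\cD$. So both times, divided by $L^2$, converge to $\sigma$, jointly with the path. Consequently
\[
h^f_{tL^2}(v_L)=\E f(Y_{tL^2}/L)\to\E f(x+W_{t\wedge\sigma})=u(t,x).
\]
In the same way, $h_\infty(v_L)\to\E T(x+W_\sigma)=u(x)$. Finally, (D2) allows us to replace $v_L$ by $x_L$.
\end{proof}

\section*{Appendix}

We prove Proposition \ref{prop:sharp}. Start from $\Theta(0)=h_\infty$ and let $t\to\infty$ in \eqref{eq:noise}. By Jensen's inequality, we obtain a lower bound for $V_\infty(x)$ when $\Theta$ is replaced by $h_\infty$ on the right hand side. This does not use the bound on $\omega$.

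\medskip
\noindent\textbf{Proof of (a) and (b).}
Take the chain with sites $1,\dots,N$ and baths $0$ and $N+1$ at temperatures $0$ and $1$. Let $\alpha_1=a$, and let $\alpha_v=1$ for $v>1$. Choose $r_{0,1}=1/a$ and $r_{N,N+1}=1$, so that both bath edges have conductance $1$.

Let the remaining rates tend to infinity, and write $\bar a=a+N-1$. Then $h_\infty\to\frac12$ on all sites, and $p_s(x,1)\to(a/\bar a)e^{-2s/\bar a}$ for $s>0$. Keeping only the edge $(0,1)$ in \eqref{eq:noise}, Fatou's lemma gives
\[
\liminf V_\infty(x)\ge\frac1a\cdot\frac14\int_0^\infty\frac{a^2}{\bar a^2}e^{-4s/\bar a}\,ds=\frac a{16\,\bar a}.
\]

For (a), take $a=1$, $N=2m$ and $x=m$. Then $O_n\to0$ for $n<m$, and $O_n\le1$ for all $n$. Hence $1/(32m)\le C\sum_{n\ge m}w_n$.

For (b), take $a=N=L-1$. Choose the inner rates so large that $|h_\infty-\frac12|\le1/L$ and $V_\infty\ge1/32$ on all sites. Then $h_\infty$ is flat at every $x\in(0,1)$. However, $\xi_{x_L}$ has bounded moments of all orders, and
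\[
\E\xi_{x_L}^2-2(\E\xi_{x_L})^2=2V_\infty(x_L)\ge1/16 .
\]
So $\xi_{x_L}$ is not asymptotically exponential.

\medskip
\noindent\textbf{Proof of (c).}
Take $\omega\equiv2$, with rate $1$ between sites and rate $\frac12$ on bath edges. Let $T(x)=x_1+\mathrm{const}$ near $\cD$. All conductances equal $\frac12$, so $h_\infty(v)=v_1/L+\mathrm{const}$.

For $a,b\ge0$ we have $\E((1-U)a-Ub)^2\ge(a+b)^2\Var U\ge(a^2+b^2)/12$. Every site lies on an edge in the first coordinate direction, along which $h_\infty$ changes by $1/L$. Thus
\[
V_\infty(x_L)\ge\frac c{L^2}\int_0^\infty\sum_up_s(x_L,u)^2\,ds=\frac c{2L^2}\int_0^\infty p_s(x_L,x_L)\,ds .
\]
The last integral is, up to a constant factor, the Green function of the simple random walk in $\cD_L$ at $(x_L,x_L)$. It is of order $L$, $\log L$ and $1$ for $d=1$, $d=2$ and $d\ge3$ respectively. \qed

\end{document}
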